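\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\Old}{\mathsf O}
\newcommand{\Young}{\mathsf Y}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\vep}{\varepsilon}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\one}{\mathbf 1}

\title{The order of the percolation phase transition\\ on preferential attachment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the giant component emerges in bond percolation on preferential attachment models with out-degree $m\ge2$ and parameter $\delta>-m$. As the retention probability $p$ decreases to the threshold $p_c$, the proportion $\zeta(p)$ of vertices in the giant is asymptotic to
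\[
C\e^{-A/\sqrt{p-p_c}}\quad(\delta>0),\qquad
C\Big(\frac{m-1}{m+1}\Big)^{1/(2p)}\quad(\delta=0),\qquad
C\,p^{(2m+\delta)/|\delta|}\quad(\delta<0).
\]
The constant $A$ is explicit, and so is $C$ when $\delta\le0$. The function $\zeta$ is analytic above $p_c$, and it is infinitely differentiable across $p_c$ exactly when $\delta\ge0$. Thus the infinite-order conjecture of Hazra, van der Hofstad and Ray holds for $\delta\ge 0$ and fails for $\delta<0$. We also find the threshold and the near-critical behaviour for i.i.d.\ out-degrees.

The proof has three steps. A partition-function estimate shows that the giant is determined by the local limit. The survival probability of the local limit is then expressed through one orbit of a planar differential equation. Finally, we follow this orbit as it passes the origin.
\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
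Keep each edge of a graph on $n$ vertices independently with probability $p$, and let $\Ccal_i^{(n)}(p)$ be the $i$-th largest component of the result. For many random graphs, $|\Ccal^{(n)}_1(p)|/n$ converges to a constant $\zeta(p)$, which is positive precisely above a threshold $p_c$. The decay of $\zeta(p)$ as $p\downarrow p_c$ describes the order of the phase transition. We say that the transition has \emph{infinite order} if $\zeta$, extended by $0$ to negative $p$, is infinitely differentiable around $p_c$. Throughout, $\pi$ is the circle constant.

Hazra, van der Hofstad and Ray \cite{HHR} proved the convergence and computed $p_c$ for preferential attachment models with fixed out-degree $m\ge2$. They left two problems open. One is the order of the transition, which they conjectured to be infinite for every admissible $\delta$. The other is the extension to random out-degrees. We address both.

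Very slow emergence of the giant was proved for the uniformly grown graph by Bollob\'as, Janson and Riordan \cite{BJR}, and for uniform attachment by Bollob\'as and Riordan \cite{BR}. Riordan \cite{Rio} found $\log\zeta$ up to a factor $1+o(1)$ in these models and in preferential attachment with $\delta=0$; see also Alimohammadi, Borgs and Saberi \cite{ABS} for $\delta=0$. Eckhoff, M\"orters and Ortgiese \cite{EMO} obtained such logarithmic asymptotics for the Bernoulli attachment model of Dereich and M\"orters \cite{DM}. For killed branching random walks, which underlie these models, the near-critical survival probability is estimated on the logarithmic scale in \cite{GHS,BG}. Asymptotics with a constant prefactor were proved for branching Brownian motion by Berestycki, Berestycki and Schweinsberg \cite{BBS}. They have also been derived non-rigorously from differential equations, for growing networks in \cite{DMS,KD} and for branching random walks in \cite{DS}. Our analysis of the case $\delta>0$ is a rigorous form of the matching idea in those papers.

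Recent work treats components of sublinear size in related models \cite{BBHR,JMM,MS}. In particular, M\"orters and Sch\"atze \cite{MS} study a graph with independent edges and degree exponent $\tau\in(2,3)$. For $p_n\to0$ above the critical window, they show that its largest component has size of order $np_n^{(\tau-1)/(3-\tau)}$. With $\tau=3+\delta/m$, this is the exponent that we find for $\delta<0$.

\subsection{The models}
Let $M$ be a positive integer-valued random variable with $\prob(M\ge2)>0$ and $\E[M^{1+\vep}]<\infty$ for some $\vep>0$. Let $m_*$ be its smallest possible value, and fix $\delta>-m_*$. The graph $G_2$ has two vertices, of positive degrees $a_1,a_2>-\delta$. Vertex $k\ge3$ arrives with $m_k$ edges, where the $m_k$ are i.i.d.\ copies of $M$.

The edges of $k$ are placed one at a time. The $j$-th edge chooses its other endpoint with probability proportional to a weight. A vertex $i<k$ of current degree $d_i$ has weight $d_i+\delta$. The weight of $k$ itself is
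\[
d_k+1+j\delta/m_k\ \text{ in model (a)},\qquad d_k+(j-1)\delta/m_k\ \text{ in model (b)},\qquad 0\ \text{ in model (d)}.
\]
Model (e) is model (d) with the weights frozen while the edges of $k$ are placed. We write $G_n$ for the graph on $[n]=\{1,\dots,n\}$ in any of these models. They are models (A), (B), (D) and (E) of \cite{GHHR}. The setting of \cite{HHR} is that of (a), (b) and (d) with $M\equiv m\ge2$.

\subsection{Main results}
We write $f\sim g$ for $f/g\to1$, and $H_k=\sum_{j=1}^k1/j$.

\begin{Theorem}[Emergence of the giant for fixed out-degree]\label{thm:fixed}
Let $M\equiv m\ge2$ and $\delta>-m$. Then $\zeta$ is real-analytic on $(p_c,1)$, and the transition has infinite order if and only if $\delta\ge0$. As $p\downarrow p_c$, the following hold.
\begin{enumerate}
\item[(i)] If $\delta>0$, then there is $C=C(m,\delta)\in(0,\infty)$ such that
\[
\zeta(p)\sim C\exp\Big(-\frac{A}{\sqrt{p-p_c}}\Big),\qquad
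A=\frac{\pi(2m+\delta)}{2\sqrt\delta\,\big(m(m-1)(m+\delta)(m+1+\delta)\big)^{1/4}}.
\]
\item[(ii)] If $\delta=0$, then $p_c=0$ and
\[
\zeta(p)\sim 2m\sqrt{\frac{m+1}{m-1}}\;\e^{1-H_{m+1}}\Big(\frac{m-1}{m+1}\Big)^{1/(2p)}.
\]
\item[(iii)] If $\delta<0$, then $p_c=0$ and, with $\rho=1+\delta/m$,
\[
\zeta(p)\sim(2m+\delta)\bigg[\frac{\Gamma(1-\rho)\Gamma(m+1+\delta+\rho)}{\Gamma(m+1+\delta)}\Big(\frac{m(m-1)}{|\delta|}\Big)^{\rho}\bigg]^{m/|\delta|}p^{(2m+\delta)/|\delta|}.
\]
\end{enumerate}
\end{Theorem}

We deduce this from two theorems about general $M$. Put
\[
\mu=\E[M],\quad D=2\mu+\delta,\quad \chi=\frac{\mu+\delta}{D},\quad\gamma=\frac\mu D=1-\chi,\quad\rho=\frac\chi\gamma,\quad\theta=\frac{\delta}{2D}=\chi-\frac12,
\]
and define the possibly infinite constants
\[
c_0=\frac{\E[M(M+\delta)]}{D},\qquad c_1=\frac{\E[(M+\delta)(M+1+\delta)]}{D},\qquad c_2=\frac{\E[M(M-1)]}{D}.
\]

\begin{Theorem}[Critical threshold for random out-degrees]\label{thm:threshold}
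There is a function $\zeta$ such that $|\Ccal_1^{(n)}(p)|/n\to\zeta(p)$ and $|\Ccal_2^{(n)}(p)|/n\to0$ in probability for every $p\in[0,1]$. Let
\begin{equation}\label{eq:pc}
p_c=\frac{\theta}{c_0+\sqrt{c_1c_2}}\quad\text{if $\delta>0$ and $\E[M^2]<\infty$},\qquad p_c=0\quad\text{otherwise}.
\end{equation}
Then $\zeta(p)>0$ if and only if $p>p_c$, and $\zeta$ is real-analytic on $(p_c,1)$.
\end{Theorem}

When $\E[M^2]<\infty$, put $\nu=\E[M^2]/\mu>1$, $\alpha=\theta-pc_0$ and $\omega^2=p^2c_1c_2-\alpha^2$. For $p$ slightly above $p_c$, define
\[
T(p)=\frac\pi\omega\quad\text{if }\delta>0,\qquad\qquad T(p)=\frac1p\log\frac{\nu+1}{\nu-1}\quad\text{if }\delta=0.
\]

\begin{Theorem}[Order of the transition for random out-degrees]\label{thm:order}
All asymptotics below are as $p\downarrow p_c$.
\begin{enumerate}
\item[(a)] If $\delta\ge0$ and $\E[M^2]<\infty$, then the transition has infinite order.
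\item[(b)] If $\delta\ge0$ and $\E[M^{2+\vep}]<\infty$ for some $\vep>0$, then $\zeta(p)\sim C\e^{-T(p)/2}$ with $C\in(0,\infty)$. For $\delta>0$, $C$ is given by \eqref{eq:C}. For $\delta=0$,
\[
C=2\mu\sqrt{\frac{\nu+1}{\nu-1}}\;\e^{1-\bar H},\qquad\bar H=\frac{\E[M(M+1)H_{M+1}]}{\E[M(M+1)]}.
\]
\item[(c)] If $\delta\ge0$ and $M$ has a finite exponential moment, then there is a function $\Phi$, analytic around $p_c$ and with $\Phi(p_c)=C$, such that for every $\eta>0$,
\[
\zeta(p)=\Phi(p)\e^{-T(p)/2}+O\big(\e^{-(1-\eta)T(p)}\big).
\]
\item[(d)] If $\delta<0$ and $\E[M^2]<\infty$, then $\zeta(p)\sim D\,(KK_0^\rho)^{\mu/|\delta|}\,p^{D/|\delta|}$, where
\[
K=\frac{\Gamma(1-\rho)}{\mu+\delta}\,\E\Big[\frac{\Gamma(M+1+\delta+\rho)}{\Gamma(M+\delta)}\Big],\qquad K_0=\frac{\E[M(M-1)]}{|\delta|}.
\]
\item[(e)] Suppose that $k^{1+\psi}\prob(M\ge k)$ is bounded away from $0$ and $\infty$ for some $\psi\in(0,1)$. Then, for every admissible $\delta$, $\zeta(p)=p^{\beta+o(1)}$, where $\beta=(1+r)/(1-r\psi)$ and $r=\min\{\rho,\psi\}$.
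\end{enumerate}
\end{Theorem}

\paragraph{Observations and discussions.}
\begin{enumerate}
\item For $M\equiv m$, formula \eqref{eq:pc} is the threshold of \cite{HHR}. We obtain it anew. The only result on random graphs that we import is the local limit theorem of \cite{GHHR}.
\item The exponential rate in Theorem~\ref{thm:fixed}(ii) is due to Riordan \cite{Rio}. The prefactor and the smoothness are new. Estimates on $\zeta$ alone do not control its derivatives, so Theorem~\ref{thm:order}(a) needs an argument of its own.
\item Theorem~\ref{thm:order}(c) applies to $M\equiv m$. It shows that the corrections to Theorem~\ref{thm:fixed}(i) and (ii) are described by a convergent series, up to an error of size $\zeta(p)^{2-o(1)}$.
\item By Theorem~\ref{thm:order}(a), the transition has infinite order whenever $p_c>0$.
\end{enumerate}

\section{Overview of the proofs}
\subsection{The random P\'olya point tree}\label{sec:tree}
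Garavaglia, Hazra, van der Hofstad and Ray \cite{GHHR}, extending \cite{BBCS}, proved that under our assumptions $G_n$ converges locally in probability to the following tree. That is, for every $k$, the empirical law of the $k$-neighbourhoods in $G_n$ converges in probability to the law of the $k$-neighbourhood of its root. We describe a node of age $x\in(0,1]$ by its \emph{position} $t=-\log x$.

The position of the root is exponential with mean $1$. Every other node has label $\Old$ or $\Young$. Independently, each node draws an integer $k$ and then a Gamma distributed strength $\xi$ of scale $1$, as follows:
\[
\begin{array}{c|c|c|c}
\text{node}&\text{law of }k&\text{number of $\Old$-children}&\text{shape of }\xi\\\hline
\text{root}&\prob(M=k)&k&k+\delta\\
\Old&(k+\delta)\prob(M=k)/(\mu+\delta)&k&k+1+\delta\\
\Young&k\,\prob(M=k)/\mu&k-1&k+\delta
\end{array}
\]
The $\Old$-children of a node at $t$ are at $t$ plus independent exponential variables of rate $\chi$. Given $\xi$, its $\Young$-children form an independent Poisson process on $[0,t]$ with intensity $\gamma\xi\e^{\gamma(t-s)}\,ds$.

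From now on, $\zeta(p)$ denotes the probability that the cluster of the root in the percolated tree is infinite.

\subsection{A planar differential equation}
For $z=(u,v)$ in $\Qcal=[0,1]\times[0,\infty)$, define
\begin{align*}
F(z)&=D^{-1}\E\big[(M+\delta)\big(1-(1-u)^M(1+v)^{-M-1-\delta}\big)\big],\\
G(z)&=D^{-1}\E\big[M\big(1-(1-u)^{M-1}(1+v)^{-M-\delta}\big)\big],\\
h(z)&=\E\big[1-(1-u)^M(1+v)^{-M-\delta}\big].
\end{align*}
These functions are continuous and non-decreasing on $\Qcal$, vanish only at the origin, and are bounded by $\chi$, $\gamma$ and $1$, respectively. They are real-analytic on the open set $\Ocal=\{|1-u|<1+v\}$, which contains $\Qcal\setminus\{0\}$. We also note that
\begin{equation}\label{eq:basic}
G(u,v)\ge c_3u\ \text{ on }\Qcal,\qquad M+\delta\ge\kappa M,
\end{equation}
where $c_3=\E[M\one_{\{M\ge2\}}]/D>0$ and $\kappa=\min\{1,1+\delta/m_*\}>0$.

The equation that governs $\zeta$ is
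\begin{equation}\label{eq:ode}
z'=X_p(z),\qquad X_p(u,v)=\big(\chi u-pF(u,v),\ \gamma v+pG(u,v)\big).
\end{equation}
When $\E[M^2]<\infty$, we write
\[
F=c_0u+c_1v-r_F,\qquad G=c_2u+c_0v-r_G,\qquad h=\mu u+(\mu+\delta)v-r_h.
\]
The remainders are non-negative on $\Qcal$, because $1-(1-u)^i(1+v)^{-l}\le iu+lv$. Moreover, $r_F>0$ when $v>0$. In this notation,
\begin{equation}\label{eq:lin}
X_p(z)=L_pz+R_p(z),\quad L_p=\tfrac12I+N_p,\quad N_p=\begin{pmatrix}\alpha&-pc_1\\pc_2&-\alpha\end{pmatrix},\quad R_p=p\begin{pmatrix}r_F\\-r_G\end{pmatrix},
\end{equation}
and $N_p^2=-\omega^2I$. For $\delta\ge0$ we have $N_{p_c}^2=0$.

\subsection{Proof strategy}
The first step transfers the problem from the graph to the tree.

\begin{Proposition}[Locality of the giant]\label{prop:local}
Let $p\in\{0,1\}$, or let $\zeta$ be left-continuous at $p$. Then $|\Ccal_1^{(n)}(p)|/n\to\zeta(p)$ and $|\Ccal_2^{(n)}(p)|/n\to0$ in probability.
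\end{Proposition}

The second step concerns the orbit of \eqref{eq:ode} on which $u$ stays bounded while $v\to\infty$. We call it $z_p=(u_p,v_p)$ and normalise time by $v_p(0)=V$, for a large constant $V$. We follow it backwards until the time $-\sigma(p)\in[-\infty,0)$ at which $v_p$ vanishes. The precise construction is in Lemma~\ref{lem:orbit}. Put
\[
J(p,t)=\int_t^\infty\e^{t-s}h(z_p(s))\,ds.
\]

\begin{Proposition}[Survival and the exit time]\label{prop:exit}
For $p\in(0,1)$, $\zeta(p)>0$ if and only if $\sigma(p)<\infty$. The set of such $p$ is open. On this set, $\zeta(p)=J(p,-\sigma(p))$, and both $\sigma$ and $\zeta$ are real-analytic.
\end{Proposition}

\begin{Proposition}[Threshold of the tree]\label{prop:pc}
With $p_c$ as in \eqref{eq:pc}, $\zeta(p)>0$ if and only if $p>p_c$.
\end{Proposition}

The third step proves Theorem~\ref{thm:order}. For $\delta\ge0$, the orbit spends a time $T(p)+O(1)$ near the origin, where it grows at exponential rate $1/2$. This is the source of the factor $\e^{-T(p)/2}$. For $\delta<0$, the two coordinates grow at different rates $\chi<\gamma$, and a power law results.

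\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Propositions~\ref{prop:exit} and~\ref{prop:pc}, $\zeta$ vanishes on $[0,p_c]$ and is positive and analytic on $(p_c,1)$. Hence Proposition~\ref{prop:local} applies to every $p\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Apply Theorems~\ref{thm:threshold} and~\ref{thm:order} with $M\equiv m$. For $\delta>0$,
\[
\omega^2=(p\sqrt{c_1c_2}-\alpha)(p\sqrt{c_1c_2}+\alpha)=2\theta\sqrt{c_1c_2}\,(p-p_c)\big(1+O(p-p_c)\big),
\]
so that $T(p)/2=A/\sqrt{p-p_c}+o(1)$. For $\delta=0$ we have $\nu=m$ and $\bar H=H_{m+1}$. Finally, infinite order would force $\zeta(p)=o((p-p_c)^k)$ for all $k$, which (iii) excludes when $\delta<0$.
\end{proof}

\subsection{Discussions and open problems}
For $\delta>0$, the constant $C$ is expressed in \eqref{eq:C} through the orbit at $p=p_c$, and we do not know a closed form. When $\E[M^2]=\infty$, we find the threshold in general, but the exponent only for power-law tails, and we do not find the prefactor. Our results take $n\to\infty$ first. The critical window, identified in \cite{JMM,MS} for graphs with independent edges, is not treated here.

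\subsection{Organisation of the article}
Section~\ref{sec:expansion} proves Proposition~\ref{prop:local}, and Section~\ref{sec:threshold} proves Propositions~\ref{prop:exit} and~\ref{prop:pc}. Parts (a)--(c) of Theorem~\ref{thm:order} are proved in Section~\ref{sec:infinite}, and parts (d) and (e) in Section~\ref{sec:finite}. Inside proofs, $C$ denotes a finite constant that may change from line to line.

\section{Large-set expansion and locality}\label{sec:expansion}
As in \cite{ABS,HHR}, locality comes from expansion of large sets. The proofs of expansion in \cite{MPS,HHR} estimate each cut separately. We sum over all cuts and add one vertex at a time, which copes with random out-degrees and with vertices of out-degree one. For $S\subset[k]$, let $\cut_k(S)$ be the number of edges of $G_k$ between $S$ and $[k]\setminus S$.

\begin{Lemma}[Large-set expansion]\label{lem:expansion}
For every $\vep\in(0,1/2)$ there is $a>0$ such that, with probability tending to one, $\cut_n(S)\ge an$ for all $S\subset[n]$ with $\vep n\le|S|\le(1-\vep)n$.
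\end{Lemma}

\begin{proof}
Condition on an out-degree sequence for which the strong law holds for $m_k$ and for $\one_{\{m_k\ge2\}}$. Every older vertex has weight at least $d_*=\min\{a_1,a_2,m_*\}+\delta>0$. For large $n$, the total weight is at most $d^*n$ throughout the construction of $G_n$, where $d^*=2\mu+|\delta|+1$.

Let $n_0=\lceil(1-\vep/2)n\rceil$. Call $S\subset[k]$ \emph{admissible} if $k<n_0$, or if both $[n_0]\cap S$ and $[n_0]\setminus S$ have at least $\vep n/2$ elements. All sets in the statement are admissible. For $\lambda\in(0,1/2]$, put
\[
Z_k=\sum_{S\subset[k]\text{ admissible}}\lambda^{\cut_k(S)}.
\]
Each admissible subset of $[k+1]$ equals $S$ or $S\cup\{k+1\}$ for an admissible $S\subset[k]$. Suppose that vertex $k+1$ sends $x$ edges to $S$ and $y$ edges to $[k]\setminus S$. Then these two sets contribute at most $\lambda^{\cut_k(S)}(\lambda^x+\lambda^y)$ to $Z_{k+1}$, and
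\[
\lambda^x+\lambda^y\le1+\lambda+\one_{\{x=y=0\}}-\tfrac12\one_{\{x,y\ge1\}}.
\]
If $x=y=0$, then the first edge is a loop. Given $G_k$, this has probability $O(1/k)$. If $k\ge n_0$ and $m_{k+1}\ge2$, then the first edge goes to $S$ and the second to $[k]\setminus S$ with conditional probability at least $g=(d_*\vep/(2d^*))^2$. Multiplying these bounds over $k$ gives
\[
\E[Z_n]\le4\exp\big(\lambda n-\tfrac14g\vep\,\prob(M\ge2)\,n+o(n)\big).
\]
Since $g$ does not depend on $\lambda$, we may take $\lambda=g\vep\,\prob(M\ge2)/12$, and then $a=\lambda/\log(1/\lambda)$. An admissible set with $\cut_n(S)<an$ exists with probability at most $\lambda^{-an}\E[Z_n]\le\e^{-\lambda n+o(n)}$.
\end{proof}

The rest is the sprinkling argument of Alon, Benjamini and Stacey \cite{AlBS}, as used in \cite{ABS}. We include it because our constant $a$ depends on $\vep$.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
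Let $n_k(p)$ be the number of vertices in open components of size at least $k$. Whether a vertex is counted depends only on the edges in its $k$-neighbourhood. By local convergence, $\E[n_k(p)\mid G_n]/n$ converges in probability to the probability $\zeta_k(p)$ that the root cluster has at least $k$ nodes. Also, the proportion of pairs of vertices within distance $2k$ tends to $0$ in probability. Chebyshev's inequality gives $n_k(p)/n\to\zeta_k(p)$ in probability. Since $\zeta_k(p)\downarrow\zeta(p)$ and $|\Ccal_1^{(n)}(p)|+|\Ccal^{(n)}_2(p)|\le n_k(p)+2k$, it remains to bound $|\Ccal_1^{(n)}(p)|$ from below. The case $p=0$ is trivial.

Let $p'<p<1$. Realise $p$-percolation as the union of independent percolations with parameters $p'$ and $p''=(p-p')/(1-p')$. Fix $\vep\in(0,1/2)$. Assume that $G_n$ has at most $2\mu n$ edges and satisfies the conclusion of Lemma~\ref{lem:expansion}, which holds with high probability.

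Suppose that $|\Ccal_1^{(n)}(p)|<n_k(p')-3\vep n$. Then the $p'$-components of size at least $k$ can be divided into two classes, each covering at least $\vep n$ vertices, with no $p$-open path between them. There are at most $2^{n/k}$ such divisions. For each of them, Menger's theorem provides at least $an$ edge-disjoint paths of $G_n$ between the classes. At least $an/2$ of these have length at most $\ell=4\mu/a$. So the probability that none is $p''$-open is at most $\exp(-(p'')^\ell an/2)$.

For $k$ large, a union bound now shows that $|\Ccal_1^{(n)}(p)|\ge(\zeta(p')-4\vep)n$ with high probability. Let $\vep\downarrow0$ and $p'\uparrow p$. For $p=1$, take $p'=1$; then the existence of one path already rules out such a division.
\end{proof}

\section{The local limit and the percolation threshold}\label{sec:threshold}
\subsection{Construction of the orbit}

\begin{Lemma}[The distinguished orbit]\label{lem:orbit}
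There is $V>4$ with the following properties.
\begin{enumerate}
\item[(i)] For $p\in[0,1]$, equation \eqref{eq:ode} has exactly one $\Qcal$-valued solution $z_p$ on $[0,\infty)$ with $v_p(0)=V$. It satisfies $u_p\le p$ and $v_p(t)\le(V+1)\e^{\gamma t}$. The maps $p\mapsto z_p(t)$, for $t\ge0$, and $p\mapsto J(p,0)$ extend holomorphically to $|p|<2$.
\item[(ii)] For $p\in(0,1)$, let $(-\sigma(p),\infty)$ be the maximal interval on which $z_p$ extends as a solution in $(0,1)\times(0,\infty)$. If $\sigma=\sigma(p)$ is finite, then $z_p$ extends analytically past $-\sigma$, with
\[
v_p(-\sigma)=0,\qquad u_p(-\sigma)>0,\qquad v_p'(-\sigma)\ge c_3\,p\,u_p(-\sigma).
\]
If $\sigma(p)=\infty$, then $z_p(t)\to0$ as $t\to-\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $v=\e^{\gamma t}\tilde v$, and let $(u,\tilde v)$ range over the complex polydisc $|u|\le4$, $|\tilde v-V|\le4$. By \eqref{eq:basic}, each product $(1-u)^i(1+v)^{-l}$ in the definitions of $F,G,h$ has modulus at most $(5(V-3)^{-\kappa})^M$, for all $t\ge0$. Hence, for large $V$, the functions $F-\chi$, $G-\gamma$ and $h-1$ are holomorphic in $(u,\tilde v)$, and they tend to $0$ uniformly as $V\to\infty$. By Cauchy's estimates, so do their gradients on the polydisc of radius $3$. Consider the map
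\[
(u,\tilde v)\mapsto\Big(p\int_t^\infty\e^{-\chi(s-t)}F\big(u(s),\e^{\gamma s}\tilde v(s)\big)ds,\ \ V+p\int_0^t\e^{-\gamma s}G\big(u(s),\e^{\gamma s}\tilde v(s)\big)ds\Big)
\]
on continuous functions from $[0,\infty)$ to the closed polydisc of radius $3$, with the supremum norm. For large $V$ it is a contraction, uniformly in $|p|<2$. Its iterates from $(0,V)$ are holomorphic in $p$, and hence so is the fixed point. For $p\in[0,1]$, the iterates satisfy $0\le u\le p$ and $V\le\tilde v\le V+1$. Conversely, a $\Qcal$-valued solution with $v(0)=V$ is a fixed point, because $u$ is bounded. This proves (i).

For (ii), the identity $u_p(t)=p\int_t^\infty\e^{-\chi(s-t)}F(z_p(s))ds$ persists on $(-\sigma,\infty)$. So $\e^{\chi t}u_p(0)\le u_p(t)\le p$ for $-\sigma<t\le0$, while $v_p$ is increasing. If $\sigma<\infty$, the orbit therefore stays in a compact subset of $\Ocal$ as $t\downarrow-\sigma$, and it can leave $(0,1)\times(0,\infty)$ only through $v=0$. The bound on $v_p'$ is \eqref{eq:basic}. If $\sigma=\infty$, then $\int_{-\infty}^0(\gamma v_p+c_3pu_p)\le V$. Both coordinates are Lipschitz on $(-\infty,0]$, so they tend to $0$.
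\end{proof}

For $p=0$ we have $z_0(t)=(0,V\e^{\gamma t})$ for all $t\in\R$, and we set $\sigma(0)=\infty$. Solutions of \eqref{eq:ode} in $\Ocal$ depend analytically on time, on $p$ and on the initial point. In particular,
\begin{equation}\label{eq:lsc}
\text{if }\sigma(p_0)=\infty,\text{ then }\sigma(p)\to\infty\text{ as }p\to p_0.
\end{equation}

\subsection{The survival probability}

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
Let $f_\Old(t)$ and $f_\Young(t)$ be the probabilities that a node at $t$ with the given label has infinitely many descendants along open edges. Put
\[
u(t)=p\int_t^\infty\chi\e^{-\chi(s-t)}f_\Old(s)\,ds,\qquad v(t)=p\int_0^t\gamma\e^{\gamma(t-s)}f_\Young(s)\,ds.
\]
Call a child \emph{good} if its edge is open and it has infinitely many such descendants. Each $\Old$-child of a node at $t$ is good independently with probability $u(t)$. Given $\xi$, the number of good $\Young$-children is Poisson with mean $\xi v(t)$. If $\xi$ has shape $l$, then $\E[\e^{-\xi v}]=(1+v)^{-l}$. The table in Section~\ref{sec:tree} thus gives $\chi f_\Old=F(z)$ and $\gamma f_\Young=G(z)$, and $h(z(t))$ for the root. Therefore
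\begin{equation}\label{eq:int}
u(t)=p\int_t^\infty\e^{-\chi(s-t)}F(z(s))\,ds,\qquad v(t)=p\int_0^t\e^{\gamma(t-s)}G(z(s))\,ds,
\end{equation}
and
\begin{equation}\label{eq:zeta}
\zeta(p)=\int_0^\infty\e^{-t}h(z(t))\,dt.
\end{equation}
Moreover, $z$ is the largest $\Qcal$-valued solution of \eqref{eq:int}. Indeed, iterating the monotone recursion from $f_\Old=f_\Young=1$ gives the probabilities of surviving $1,2,\dots$ generations. These dominate every solution, and they decrease to $f_\Old,f_\Young$ because the tree is locally finite.

Suppose that $\zeta(p)>0$, so that $z\not\equiv0$. By \eqref{eq:int}, $z$ solves \eqref{eq:ode}, $v(0)=0$ and $v(t)\to\infty$. Also $0<u\le p$, and hence $v(t)>0$ for $t>0$. Let $v(t_1)=V$. Uniqueness in Lemma~\ref{lem:orbit}(i) gives $z(t)=z_p(t-t_1)$, first for $t\ge t_1$ and then for all $t\ge0$. Hence $\sigma(p)=t_1<\infty$ and $\zeta(p)=J(p,-\sigma(p))$. Conversely, if $\sigma(p)<\infty$, then $z_p(\cdot-\sigma(p))$ is a non-zero solution of \eqref{eq:int}, so $\zeta(p)>0$.

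Since $v_p'(-\sigma)>0$, the implicit function theorem shows that $\{\sigma<\infty\}$ is open and that $\sigma$ is analytic there. Finally,
\begin{equation}\label{eq:J}
J(p,t)=\e^tJ(p,0)+\int_t^0\e^{t-s}h(z_p(s))\,ds
\end{equation}
is analytic near $(p,-\sigma(p))$.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Proposition~\ref{prop:pc}]
Note that $p_c<1$, since $\theta<c_0$. Let $p\in(p_c,1)$. In every case of \eqref{eq:pc} we can choose $\tilde c_i\in(0,c_i)$ with $\theta<p(\tilde c_0+\sqrt{\tilde c_1\tilde c_2})$. Restricting the expectations to bounded values of $M$ shows that $F\ge\tilde c_0u+\tilde c_1v$ and $G\ge\tilde c_2u+\tilde c_0v$ near the origin in $\Qcal$.

Suppose that $\sigma(p)=\infty$. Then these bounds hold along $z_p(t)$ for all sufficiently negative $t$, and there $x=u_p/v_p>0$ satisfies
\[
x'\le-\big(p\tilde c_2x^2-2(\theta-p\tilde c_0)x+p\tilde c_1\big)\le-\vep(1+x^2)
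\]
for some $\vep>0$, by the choice of the $\tilde c_i$. So the bounded function $\arctan x$ has derivative at most $-\vep$ on a half-line, which is impossible. Hence $\zeta(p)>0$.

As $\zeta$ is non-decreasing and $\zeta(0)=0$, it remains to show that $\sigma(p_c)=\infty$ when $p_c>0$. Take $p=p_c$, so that $\alpha=p\sqrt{c_1c_2}>0$ and $\omega=0$. Let
\begin{equation}\label{eq:W}
W(t)=\e^{-t/2}\big(\alpha v_p(t)-pc_2u_p(t)\big).
\end{equation}
By \eqref{eq:lin}, $W'=-p\e^{-t/2}(\alpha r_G+pc_2r_F)<0$ on $(-\sigma,\infty)$. Since $\gamma<1/2$, we have $W(t)\to0$ as $t\to\infty$. Thus $W$ is positive and decreasing. If $\sigma$ were finite, then $W(-\sigma)<0$ by Lemma~\ref{lem:orbit}(ii), a contradiction.
\end{proof}

\section{Infinite order and sharp asymptotics for non-negative $\delta$}\label{sec:infinite}
In this section $\delta\ge0$ and $\E[M^2]<\infty$. We write $\sigma=\sigma(p)$ and $|z|=|u|+|v|$. By Section~\ref{sec:threshold}, $\sigma(p_c)=\infty$, while $\sigma$ is finite for $p\in(p_c,1)$ and tends to infinity as $p\downarrow p_c$.

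\subsection{Estimates near the origin}

\begin{Lemma}[Derivative bounds]\label{lem:deriv}
For $k\ge0$, the $k$-th derivatives of $F,G,h$ are at most $C_k|z|^{1-k}$ in norm when $z\in\Qcal$ and $0<|z|\le V+1$. Their gradients extend continuously to the origin. If $\E[M^{2+\vep}]<\infty$ with $\vep\in(0,1]$, then $r_F,r_G,r_h\le C|z|^{1+\vep}$ on $\Qcal$.
\end{Lemma}

\begin{proof}
The case $k=0$ holds because the remainders are non-negative. Let $\varphi=(1-u)^i(1+v)^{-l}$ be one of the products defining $F,G,h$. For $k\ge1$ and $|z|\le1/2$, its $k$-th derivatives are at most $C_kM^k\e^{-M|z|/2}\le C_k'M|z|^{1-k}$. Multiply by the weight, which is $O(M)$, and take expectations. For $|z|\ge1/2$, use compactness. Continuity of the gradients follows by dominated convergence. Finally,
\[
0\le iu+lv-(1-\varphi)\le C\min\{M|z|,M^2|z|^2\}\le C(M|z|)^{1+\vep}.\qedhere
\]
\end{proof}

Let $\Pi_p(t,s)$ be the matrix that transports solutions of $y'=\nabla X_p(z_p(t))\,y$ from time $s$ to time $t$.

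\begin{Lemma}[Growth of the orbit]\label{lem:growth}
For every $\eta\in(0,1/4)$ there is $C$ such that, for $p\ge p_c$ close enough to $p_c$ and for finite $t,s$ with $-\sigma\le t\le s\le0$,
\[
C^{-1}\e^{(1/2+\eta)t}\le|z_p(t)|\le C\e^{(1/2-\eta)t},\qquad\|\Pi_p(t,s)\|\le C\e^{(1/2-\eta)(t-s)}.
\]
Moreover, $\|\e^{tN_p}\|\le C\e^{\eta|t|}$ for all $t\in\R$.
\end{Lemma}

\begin{proof}
As $N_{p_c}$ is nilpotent, there is a norm in which $\|N_{p_c}\|\le\eta/2$. For $p$ close to $p_c$ we then have $\|N_p\|\le\eta$, which gives the last claim. By Lemma~\ref{lem:deriv}, there is a ball around $0$ on whose intersection with $\Qcal$
\[
\|\nabla X_p(z)-\tfrac12I\|\le\eta,\qquad\|X_p(z)-\tfrac12z\|\le\eta\|z\|,
\]
for all $p$ close to $p_c$. Choose $t_0$ such that $z_{p_c}(-t_0)$ lies inside this ball. For $p$ close to $p_c$, we have $\sigma>t_0$, and $z_p(-t_0)$ lies inside the ball and is bounded away from $0$. While the orbit is in the ball, $y=\e^{-t/2}z_p$ satisfies $\|y'\|\le\eta\|y\|$. By Gr\"onwall's inequality, the orbit remains in the ball on $[-\sigma,-t_0]$ and obeys the stated bounds. The same inequality bounds $\Pi_p$. The interval $[-t_0,0]$ affects only the constant.
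\end{proof}

\subsection{Smoothness at the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:order}(a)]
For functions of $(p,t)$, write $f\prec g$ if for every $\eta>0$ there is $C$ such that $|f|\le C\e^{\eta|t|}g$ for all $p>p_c$ close enough to $p_c$ and all $t\in[-\sigma,0]$. This relation is compatible with sums and products. Lemmas~\ref{lem:deriv} and~\ref{lem:growth} give $z_p\prec\e^{t/2}$ and
\begin{equation}\label{eq:prec}
(\nabla^kX_p)(z_p),\quad(\partial_p\nabla^kX_p)(z_p),\quad(\nabla^kh)(z_p)\ \prec\ \e^{(1-k)t/2}\qquad(k\ge0).
\end{equation}

We first show by induction that $\partial_p^jz_p\prec\e^{t/2}$. For $j\ge1$, the function $y=\partial_p^jz_p$ solves $y'=\nabla X_p(z_p)y+S$. Here $S$ is a finite sum of terms
\[
(\partial_p^i\nabla^kX_p)(z_p)\big[\partial_p^{j_1}z_p,\dots,\partial_p^{j_k}z_p\big],\qquad i\in\{0,1\},\quad j_1,\dots,j_k<j.
\]
By \eqref{eq:prec} and the induction hypothesis, $S\prec\e^{t/2}$. Also $y(0)$ is bounded, by Lemma~\ref{lem:orbit}(i). Hence, by Lemma~\ref{lem:growth},
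\[
y(t)=\Pi_p(t,0)y(0)-\int_t^0\Pi_p(t,s)S(s)\,ds\prec\e^{t/2}.
\]
Differentiating \eqref{eq:ode} and using \eqref{eq:prec} again, we see that all partial derivatives of $z_p(t)$ and of $h(z_p(t))$ in $(p,t)$ are $\prec\e^{t/2}$. By \eqref{eq:J} and $\partial_tJ=J-h(z_p)$, the same holds for all partial derivatives of $J$.

Now restrict to $t=-\sigma$. We claim that $1/p\prec1$ there. This is clear if $\delta>0$. If $\delta=0$, then $y=\e^{-t/2}z_p$ satisfies $|y'|\le Cp|y|$. Therefore
\[
V\le|y(0)-y(-\sigma)|\le(V+1)(\e^{Cp\sigma}-1),
\]
so $1/p=O(\sigma)$, and the claim follows. Lemmas~\ref{lem:orbit}(ii) and~\ref{lem:growth} now give $1/v_p'(-\sigma)\prec\e^{\sigma/2}$.

Differentiate the identity $v_p(-\sigma(p))=0$ a total of $k\ge1$ times. This expresses $v_p'(-\sigma)\,\sigma^{(k)}$ as a sum of partial derivatives of $v$ multiplied by products of $\sigma',\dots,\sigma^{(k-1)}$. By induction, $\sigma^{(k)}\prec1$. The chain rule applied to $\zeta(p)=J(p,-\sigma(p))$ then gives $\zeta^{(k)}(p)\prec\e^{-\sigma/2}$ for every $k\ge0$. So $\zeta$ and all its derivatives tend to $0$ as $p\downarrow p_c$. Since $\zeta=0$ on $(-\infty,p_c]$, it is infinitely differentiable.
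\end{proof}

\subsection{Comparison with the linear flow}
For the rest of this section, assume that $\E[M^{2+\vep}]<\infty$ with $\vep\in(0,1]$. Fix $\eta>0$ so small that $\lambda=(1+\vep)(1/2-\eta)$ exceeds $1/2+\eta$. Note that $\lambda<1$. By Lemmas~\ref{lem:deriv} and~\ref{lem:growth},
\begin{equation}\label{eq:R}
r_F(z_p(t)),\ r_G(z_p(t)),\ r_h(z_p(t))\le C\e^{\lambda t},\qquad\|\e^{-tL_p}\|\le C\e^{-(1/2+\eta)t}\qquad(-\sigma\le t\le0).
\end{equation}
For $p\ge p_c$ close to $p_c$, define $b=(b_1,b_2)$ by
\begin{equation}\label{eq:b}
b(p)=z_p(0)-\int_{-\sigma}^0\e^{-sL_p}R_p(z_p(s))\,ds.
\end{equation}
By \eqref{eq:lsc}, \eqref{eq:R} and dominated convergence, $b(p)\to b(p_c)$ as $p\downarrow p_c$. Variation of constants gives, uniformly in $p$ and $t\in[-\sigma,0]$,
\begin{equation}\label{eq:voc}
z_p(t)=\e^{tL_p}b+\int_{-\sigma}^t\e^{(t-s)L_p}R_p(z_p(s))\,ds=\e^{tL_p}b+O(\e^{\lambda t}).
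\end{equation}
For $p>p_c$, put $U=\e^{\sigma/2}u_p(-\sigma)$. The integral in \eqref{eq:voc} vanishes at $t=-\sigma$, so we have the exact relation
\begin{equation}\label{eq:exact}
\e^{-\sigma N_p}b=(U,0).
\end{equation}

\begin{Lemma}[From the exit point to the giant]\label{lem:zeta}
As $p\downarrow p_c$,
\[
\zeta(p)=\Lambda(p)\,U\e^{-\sigma/2}+O(\e^{-\lambda\sigma}),\qquad\Lambda(p)=\frac{\mu(1/2+\alpha)+(\mu+\delta)pc_2}{1/4+\omega^2}.
\]
The function $\Lambda$ is analytic and positive near $p_c$.
\end{Lemma}

\begin{proof}
Let $Z=\int_{-\sigma}^\infty\e^{-\sigma-t}z_p(t)\,dt$. The three remainders are $O(\e^{\lambda t})$ for $t\le0$ and $O(\e^{\gamma t})$ for $t\ge0$. Their integrals against $\e^{-\sigma-t}$ are therefore $O(\e^{-\lambda\sigma})$. Integrating \eqref{eq:ode} against the same weight gives
\[
(I-L_p)Z=z_p(-\sigma)+O(\e^{-\lambda\sigma}),\qquad\text{while}\qquad\zeta(p)=\mu Z_1+(\mu+\delta)Z_2+O(\e^{-\lambda\sigma}).
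\]
Now use $(I-L_p)^{-1}=(\frac12I+N_p)/(\frac14+\omega^2)$. At $p_c$ we have $\omega=0$ and $\alpha\ge0$.
\end{proof}

It remains to solve \eqref{eq:exact} for $\sigma$ and $U$.

\subsection{Positive $\delta$ regime}\label{sec:pos}

\begin{proof}[Proof of Theorem~\ref{thm:order}(b) for $\delta>0$]
Let $w=\alpha b_2-pc_2b_1$, which is minus the second coordinate of $N_pb$. At $p=p_c$, \eqref{eq:voc} reads $\e^{-t/2}z_{p_c}(t)=(I+tN_{p_c})b+o(1)$ as $t\to-\infty$. Hence $w(p_c)=\lim_{t\to-\infty}W(t)$, with $W$ as in \eqref{eq:W}. Since $W$ is positive and decreasing, $w(p_c)>0$.

For $p>p_c$ close to $p_c$, the second coordinate of $\e^{-sN_p}b$ is
\[
Y(s)=b_2\cos\omega s+\frac w\omega\sin\omega s=\frac{\sqrt{w^2+\omega^2b_2^2}}{\omega}\,\sin(\omega s+\phi),\qquad\phi=\arctan\frac{\omega b_2}{w}=O(\omega).
\]
By \eqref{eq:exact}, $\omega\sigma+\phi$ is a multiple of $\pi$. It is positive because $\sigma\to\infty$. Suppose that it is at least $2\pi$. Then some $s\in(0,\sigma)$ has $Y(s)\le-w/\omega$, and $-w/\omega\to-\infty$. But \eqref{eq:voc} gives $0<\e^{s/2}v_p(-s)=Y(s)+O(1)$, a contradiction. Hence
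\[
\sigma=T(p)-\phi/\omega=T(p)+O(1).
\]
Next, $Y'(\sigma)=-\sqrt{w^2+\omega^2b_2^2}$, while \eqref{eq:exact} gives $Y'(\sigma)=-pc_2U$. Lemma~\ref{lem:zeta} now yields
\begin{equation}\label{eq:Xi}
\zeta(p)=\Xi\,\e^{-T(p)/2}+O(\e^{-\lambda T(p)}),
\end{equation}
where
\[
\Xi=\frac{\Lambda(p)}{pc_2}\sqrt{w^2+\omega^2b_2^2}\;\exp\Big(\frac1{2\omega}\arctan\frac{\omega b_2}{w}\Big).
\]
This expression is even in $\omega$, and $\omega^2$ is a polynomial in $p$. So $\Xi$ is an analytic function of $(p,b_1,b_2)$ near $(p_c,b(p_c))$. Since $\lambda>1/2$, the claim follows with
\begin{equation}\label{eq:C}
C=\frac{\Lambda(p_c)}{p_cc_2}\,w\,\e^{b_2/(2w)},\qquad\text{where}\quad v_{p_c}(-s)=(ws+b_2+o(1))\e^{-s/2}\quad\text{as }s\to\infty.
\end{equation}
\end{proof}

\subsection{The boundary case $\delta=0$}\label{sec:zero}

\begin{proof}[Proof of Theorem~\ref{thm:order}(b) for $\delta=0$]
Now $c_0=\nu/2$, $c_1=(\nu+1)/2$, $c_2=(\nu-1)/2$ and $\Lambda(0)=2\mu$. Put $q=(\nu-1)/(\nu+1)$. The row vectors $(1,1)$ and $(q,1)$ are left eigenvectors of $N_p$, with eigenvalues $-p/2$ and $p/2$. So \eqref{eq:exact} becomes $b_1+b_2=U\e^{-p\sigma/2}$ and $qb_1+b_2=qU\e^{p\sigma/2}$. Thus
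\begin{equation}\label{eq:sigma0}
U=\sqrt{\frac{(b_1+b_2)(qb_1+b_2)}{q}},\qquad\sigma=T(p)+\frac1p\log\frac{qb_1+b_2}{b_1+b_2}.
\end{equation}
Here $b(0)=(0,V)$, and we need the limit of $b_1/p$. We have $u_p(0)/p=\int_0^\infty\e^{-s/2}F(z_p(s))ds$. Dominated convergence in \eqref{eq:b}, followed by the substitution $x=V\e^{s/2}$, gives
\[
\frac{b_1}{p}\to B=2V\Big(\int_V^\infty\frac{F(0,x)}{x^2}\,dx-\int_0^V\frac{r_F(0,x)}{x^2}\,dx\Big).
\]
To evaluate $B$, let $g_k(x)=1-(1+x)^{-k-1}=x\sum_{j=0}^{k}(1+x)^{-j-1}$. As $y\downarrow0$,
\[
\int_y^\infty\frac{dx}{x(1+x)^{j+1}}=\log\frac1y-H_j+o(1).
\]
Since $\sum_{j=0}^kH_j=(k+1)(H_{k+1}-1)$, it follows that
\[
\int_V^\infty\frac{g_k(x)}{x^2}\,dx-\int_0^V\frac{(k+1)x-g_k(x)}{x^2}\,dx=-(k+1)(\log V+H_{k+1}-1).
\]
Both integrands are non-negative, and $F(0,x)=\E[Mg_M(x)]/(2\mu)$. By Tonelli's theorem,
\[
B=-V(\nu+1)(\log V+\bar H-1).
\]
Inserting this in \eqref{eq:sigma0}, we get
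\[
U\to V/\sqrt q,\qquad\sigma-T(p)\to(q-1)B/V=2(\log V+\bar H-1).
\]
By Lemma~\ref{lem:zeta}, \eqref{eq:Xi} holds with $\Xi=\Lambda(p)U\e^{-(\sigma-T(p))/2}$, and $\Xi\to2\mu q^{-1/2}\e^{1-\bar H}$. For later use, \eqref{eq:sigma0} shows that $\Xi$ is an analytic function of $(p,b_1/p,b_2)$ near $(0,B,V)$.
\end{proof}

\subsection{Analyticity of the prefactor}

\begin{proof}[Proof of Theorem~\ref{thm:order}(c)]
With an exponential moment, $F$ and $G$ are holomorphic near $0\in\mathbb C^2$, and $r_F,r_G=O(|z|^2)$ there. Take $\vep=1$ above, so that $\lambda=1-2\eta$. The proof of Lemma~\ref{lem:growth} now works in a complex ball and for complex $p$ near $p_c$, with no need to stop at $-\sigma$. So $z_p(t)$ exists for all $t\le0$, is holomorphic in $p$, and is $O(\e^{(1/2-\eta)t})$. Consequently
\[
\tilde b(p)=z_p(0)-\int_{-\infty}^0\e^{-sL_p}R_p(z_p(s))\,ds
\]
is holomorphic near $p_c$, and $\tilde b(p_c)=b(p_c)$. For real $p>p_c$,
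\[
b(p)-\tilde b(p)=O\big(p\,\e^{-(1/2-3\eta)\sigma}\big).
\]
If $\delta=0$, then $\tilde b_1(0)=0$, so $\tilde b_1(p)/p$ is holomorphic as well.

Let $\Phi(p)$ be the function $\Xi$ of Section~\ref{sec:pos} or~\ref{sec:zero}, with $\tilde b$ in place of $b$. Then $\Phi$ is analytic near $p_c$ and does not depend on $\eta$. Also $\Xi-\Phi=O(\e^{-(1/2-3\eta)T(p)})$. By \eqref{eq:Xi}, $\zeta(p)-\Phi(p)\e^{-T(p)/2}=O(\e^{-(1-3\eta)T(p)})$, and $\eta$ is arbitrarily small.
\end{proof}

\section{Transitions of finite order}\label{sec:finite}
Here $p_c=0$, and we work directly with the largest solution $z=(u,v)$ of \eqref{eq:int}. It is non-zero for every $p>0$. By \eqref{eq:int}, $\e^{-\chi t}u(t)$ is non-increasing, $\e^{-\gamma t}v(t)$ is non-decreasing, and both are at most $p$.

\subsection{Negative $\delta$ regime}

\begin{proof}[Proof of Theorem~\ref{thm:order}(d)]
Now $\chi<\gamma$ and $K_0=c_2/(\gamma-\chi)$. Put $x=u(0)$ and $y=\lim_{t\to\infty}\e^{-\gamma t}v(t)$. Then $0<x,y\le p$, and $u(t)\le x\e^{\chi t}$, $v(t)\le y\e^{\gamma t}$. Integration by parts and the Beta integral give
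\[
\int_0^\infty\frac{1-(1+s)^{-l}}{s^{1+\rho}}\,ds=\frac{\Gamma(1-\rho)\Gamma(l+\rho)}{\rho\,\Gamma(l)}.
\]
Taking $l=M+1+\delta$ and averaging, we obtain
\begin{equation}\label{eq:K}
\int_{-\infty}^\infty\e^{-\chi s}F(0,a\e^{\gamma s})\,ds=Ka^\rho\qquad(a>0).
\end{equation}
For fixed $t_1$, the range $s\ge t_1$ contributes a fraction $1-o(1)$ of this integral as $a\downarrow0$.

\emph{Lower bound.} Since $F,G\le C|z|$ and $z(0)=(x,0)$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:short}
z(t)=(x\e^{\chi t},0)+O(px)\qquad\text{on bounded time intervals}.
\end{equation}
As $G$ is differentiable at the origin within $\Qcal$, for fixed $t_1$ this implies
\[
\e^{-\gamma t_1}v(t_1)=px\Big(c_2\int_0^{t_1}\e^{-(\gamma-\chi)s}ds+o(1)\Big).
\]
So for each $K_1\in(0,K_0)$ there is $t_1$ such that $v(t)\ge K_1px\,\e^{\gamma t}$ for all $t\ge t_1$ and all small $p$. By \eqref{eq:int} and \eqref{eq:K}, $x\ge(1-o(1))\,pK(K_1px)^\rho$. Letting $K_1\uparrow K_0$,
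\begin{equation}\label{eq:lower}
x^{1-\rho}\ge(1-o(1))KK_0^\rho\,p^{1+\rho},\qquad y\ge(1-o(1))K_0px.
\end{equation}

\emph{Upper bound.} We have $F(u,v)\le F(0,v)+c_0u$ and $G(u,v)\le c_2u+C\min\{v,1\}$. Insert these in \eqref{eq:int}, together with $u(t)\le\min\{1,x\e^{\chi t}\}$ and $v(t)\le y\e^{\gamma t}$. This gives
\[
x\le pKy^\rho+Cpx\log(\e/x),\qquad y\le K_0px+Cpy\log(\e/y).
\]
By \eqref{eq:lower}, both logarithms are $O(\log(1/p))$, so the last terms are $o(x)$ and $o(y)$. Hence $y\sim K_0px$ and $x^{1-\rho}\sim KK_0^\rho p^{1+\rho}$.

Finally, $h(z(t))/x\to\mu\e^{\chi t}$ by \eqref{eq:short}, and $h(z(t))/x\le C\e^{\gamma t}$. Dominated convergence in \eqref{eq:zeta} gives $\zeta(p)\sim\mu x/(1-\chi)=Dx$. It remains to note that $1-\rho=|\delta|/\mu$ and $(1+\rho)/(1-\rho)=D/|\delta|$.
\end{proof}

\subsection{Out-degrees with infinite variance}

\begin{proof}[Proof of Theorem~\ref{thm:order}(e)]
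Write $f\lesssim g$ for $f\le Cg$, with $C$ independent of $p$ and $t$. For $a\in(0,1]$, the tail assumption gives
\[
\E[M\min\{1,Ma\}]\lesssim a^\psi\lesssim\E[M\one_{\{M\ge2/a\}}].
\]
Therefore, on $\Qcal$,
\[
G(u,0)\gtrsim u^\psi,\qquad F(0,v)\gtrsim\min\{v,1\}^\psi,\qquad F(u,v)+G(u,v)\lesssim u^\psi+\min\{v,1\}^\psi.
\]

\emph{Lower bound.} Let $x=u(1)>0$. Then $u\gtrsim x$ on $[0,1]$, so $v(1)\gtrsim px^\psi$. Also $v(1)\le1$ for small $p$. By \eqref{eq:int},
\[
x\gtrsim p\int_0^\infty\e^{-\chi t}\min\{v(1)\e^{\gamma t},1\}^\psi dt\gtrsim p\max\{v(1)^\psi,v(1)^\rho\}=p\,v(1)^r\gtrsim p^{1+r}x^{r\psi}.
\]
Hence $x\gtrsim p^\beta$. Since $h(u,v)\ge u$, \eqref{eq:zeta} gives $\zeta(p)\gtrsim p^\beta$.

\emph{Upper bound.} Fix $r'\in(0,r)$, so that $\gamma r'<\chi$ and $r'<\psi$. Let $\bar u=\sup_t\e^{-\gamma r't}u(t)$ and $\bar v=\sup_t\e^{-\gamma t}v(t)$, both finite. Then
\[
F(z(t))\lesssim(\bar u^\psi+\bar v^{r'})\e^{\gamma r't},\qquad G(z(t))\lesssim(\bar u^\psi+\bar v^\psi)\e^{\gamma\psi t}.
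\]
By \eqref{eq:int}, $\bar u\lesssim p(\bar u^\psi+\bar v^{r'})$ and $\bar v\lesssim p(\bar u^\psi+\bar v^\psi)$.

Put $\beta_1=(1+r')/(1-r'\psi)$ and $\beta_2=1+\psi\beta_1$. Then $\beta_1=1+r'\beta_2$, and $\beta_1\le\beta_2$ because $r'<\psi$. With $\Theta=\max\{1,\bar up^{-\beta_1},\bar vp^{-\beta_2}\}$, the two inequalities give $\Theta\lesssim\Theta^\psi$. So $\Theta$ is bounded. By \eqref{eq:zeta} and $h\lesssim u+v$, we get $\zeta(p)\lesssim\bar u+\bar v\lesssim p^{\beta_1}$. Let $r'\uparrow r$.
\end{proof}

\end{document}
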